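\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\title{An Elementary Bound on Residual Finiteness Growth\\ in Two-Step Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The residual finiteness growth $\RF_G$ measures how large a finite quotient of $G$ must be to detect an element of given word norm. Der\'e and Matthys proved that a finitely generated two-step nilpotent group satisfies $\RF_G\preceq\log^{2k(G)+1}$, where $k(G)$ is an explicit invariant of the complex Mal'cev completion. Their proof and its later generalization both depend on Chebotarev's density theorem.

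We give a short proof in which prime numbers do not occur. The group is mapped to Heisenberg groups over a ring of algebraic integers, and a single Cauchy determinant provides a small quotient of this ring. In a separate section, we also give a short proof of the known fact that the bound is exact.
\end{abstract}

\section{Introduction}

A group is \emph{residually finite} if each of its non-trivial elements survives in some finite quotient. For a finitely generated group $G$ with this property, Bou-Rabee \cite{BR} introduced the \emph{residual finiteness growth} $\RF_G(r)$, the least number such that every non-trivial element of word norm at most $r$ survives in a quotient of at most that order. He showed that $\RF_G\preceq\log^{h(G)}$ when $G$ is nilpotent of Hirsch length $h(G)$, and Pengitore \cite{Pen} lowered the exponent to an invariant of the rational Mal'cev completion.

For two-step nilpotent groups, Der\'e and Matthys \cite[Theorem 1.1]{DM} found a better exponent, which depends only on the complex completion. Let $\g^\C$ be the Lie algebra of this completion, and let $k(G)$ be the least $k\geq0$ such that the dual of $\g^\C$ has a basis of functionals $\lambda$ for which the form $\lambda([\cdot,\cdot])$ has rank at most $2k$. Their theorem reads as follows.

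\begin{thm}\label{thm_upper}
Let $G$ be an infinite, finitely generated, two-step nilpotent group. Then $\RF_G\preceq\log^{2k(G)+1}$.
\end{thm}

The proof in \cite{DM} describes normal subgroups in explicit coordinates and derives a formula for the smallest quotient detecting a central element. It then transfers the rank conditions from $\C$ to $\Z/p\Z$ for a positive proportion of primes $p$, by a theorem of Ax and van den Dries that rests on Chebotarev's density theorem. A second proof \cite[Section 6]{DMminimax} covers all virtually nilpotent groups. It works with ideals of Lie rings modulo $p$ and applies Chebotarev's theorem directly.

The proof given here has two steps.
\begin{enumerate}
\item The definition of $k=k(G)$ says that, modulo torsion, $G$ embeds in a product of Heisenberg groups of dimension $2k+1$ over the ring of integers $\OO$ of a number field (Lemma \ref{lem_heis}).
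\item Every non-zero $\alpha\in\OO$ survives in a quotient ring $\OO/\beta\OO$ whose order is logarithmic in the size of $\alpha$ (Lemma \ref{lem_ring}).
\end{enumerate}
Reducing the Heisenberg group modulo $\beta$ then proves the theorem. Since Heisenberg groups make sense over any commutative ring, $\beta$ need not be prime and no normal subgroup has to be described.

The statement in the second step, and the idea of applying it to the entries of a matrix group, are due to Bou-Rabee \cite[Theorem 2.4]{BR}. He deduces it from Chebotarev's theorem and the prime number theorem, so quoting it would only move the difficulty elsewhere. We prove it in a few lines instead: if $\alpha$ were divisible by all elements of a suitable box in $\OO$, then a Cauchy determinant would be a non-zero algebraic integer with all conjugates inside the unit disc. Over $\Z$, arguments of this type go back to Gelfond and Schnirelman and to Nair \cite{Nair}; see \cite{Pri} for an account. Other elementary estimates for primes in number fields appear in \cite{Vol,Bur}. We do not know an earlier source for the determinant argument over $\OO$.

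Der\'e and Matthys also showed that their bound is exact if $[G,G]$ has rank at most $2$, and conjectured that it always is. Der\'e, Matthys and Vandeputte \cite{DMV} have since determined $\RF_G$ for all virtually nilpotent groups, using the Ax--Kochen principle for the lower bound. For completeness, we include a short proof of exactness in the two-step case.

\begin{thm}\label{thm_lower}
Let $G$ be as in Theorem \ref{thm_upper}. Then $\log^{2k(G)+1}\preceq\RF_G$.
\end{thm}

Section \ref{sec_prel} fixes notation and checks that $k(G)$ is the constant of \cite{DM}. Section \ref{sec_upper} contains the whole proof of Theorem \ref{thm_upper}. Section \ref{sec_lower}, which is independent of Section \ref{sec_upper}, proves Theorem \ref{thm_lower}.

\section{Preliminaries}\label{sec_prel}

\subsection{Residual Finiteness Growth}

Let $G$ be a residually finite group with finite generating set $S$ and word norm $\norm{\cdot}_S$.

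\begin{df}
For $e\neq g\in G$, let $D_G(g)$ be the least order of a finite group $Q$ admitting a homomorphism $\phi:G\to Q$ with $\phi(g)\neq e$. The \emph{residual finiteness growth} of $G$ is
$$\RF_G(r)=\max\{D_G(g)\mid 0<\norm{g}_S\leq r\}.$$
\end{df}

We write $f_1\preceq f_2$ if there is a constant $C>0$ with $f_1(r)\leq Cf_2(Cr)$ for all $r\geq1$. Restricting homomorphisms shows that $\RF_H\preceq\RF_G$ for every finitely generated subgroup $H\leq G$. In particular, the choice of $S$ does not affect our statements.

\subsection{Mal'cev Completions}

From now on, $G$ is infinite, finitely generated and nilpotent of class at most two. We recall some standard facts from \cite[Chapters 1 and 6]{Segal}. The group $G$ is residually finite, and its torsion elements form a finite normal subgroup $T$. There is a finite-dimensional Lie algebra $\g$ over $\Q$, in which all brackets are central, such that $G/T$ is a subgroup of $\g$ for the operation
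$$x\ast y=x+y+\tfrac12[x,y],$$
and every element of $\g$ has a positive integer multiple in $G/T$. In $(\g,\ast)$, the $n$-th power of $x$ is $nx$ and the group commutator is the Lie bracket. For a field $\F$ of characteristic zero, the \emph{Mal'cev completion} $G^\F$ is $\g^\F=\g\otimes_\Q\F$ with the same operation.

\subsection{The Constant $k(G)$}

We identify $\Q$-linear maps $\lambda:\g\to\F$ with linear functionals on $\g^\F$.

\begin{df}
The \emph{rank} of $\lambda$ is the rank of the alternating form $\lambda([\cdot,\cdot])$ on $\g^\F$, which is an even number. We let $k(G)$ be the least $k\geq0$ such that the functionals of rank at most $2k$ span the dual of $\g^\C$.
\end{df}

By definition, $k(G)$ depends only on the complex completion.

\begin{rem}
In \cite{DM}, the Lie algebra is written as $\Q^m\times\Q^n$ with bracket $[(w,v),(w',v')]=(0,\varphi(w,w'))$, where $\varphi$ is given by skew-symmetric matrices $A_1,\dots,A_n$. The upper bound there is $\log^{d(\varphi^\C)+1}$, where $d(\varphi^\C)$ is the least $d$ such that $\C^n$ has a basis of vectors $a$ with $\rank\sum_ia_iA_i\leq d$. The functional $(w,v)\mapsto b^Tw+a^Tv$ has the same rank as $\sum_ia_iA_i$, whatever $b$ is. Hence $2k(G)=d(\varphi^\C)$.
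\end{rem}

\begin{ex}\label{ex_heis}
Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\Z[i]$. Then $\g^\C$ is the sum of two three-dimensional Heisenberg algebras. Its six coordinate functionals have rank $0$ or $2$, and it is not abelian, so $k(G)=1$.
\end{ex}

In a basis $x_1,\dots,x_h$ of $\g$, the condition $\rank\lambda\leq d$ is the vanishing of the minors of size $d+1$ of the matrix $(\lambda([x_i,x_j]))_{i,j}$. These are polynomials over $\Q$ in the coordinates $\lambda(x_i)$. We will combine this with the weak \emph{Nullstellensatz}: a system of polynomial equations over $\Q$ that has a solution in some field of characteristic zero has one in a number field.

\section{Proof of the Upper Bound}\label{sec_upper}

\subsection{Small Quotients of Rings of Integers}

Let $\OO$ be the ring of integers of a number field $\F$ of degree $n$. Put $\norm{\alpha}_\infty=\max_\sigma|\sigma(\alpha)|$, where $\sigma$ runs over the $n$ embeddings $\F\to\C$. Recall that $|\OO/\beta\OO|=\prod_\sigma|\sigma(\beta)|$ for $0\neq\beta\in\OO$, and in particular $\norm{\beta}_\infty\geq1$. We also need Cauchy's identity
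$$\det\left(\frac1{x_i-y_j}\right)_{i,j}=\frac{\prod_{i<j}(x_i-x_j)(y_j-y_i)}{\prod_{i,j}(x_i-y_j)}.$$

\begin{lemma}\label{lem_ring}
There is a constant $C>0$ such that for every $0\neq\alpha\in\OO$ there exists $0\neq\beta\in\OO$ with
$$\alpha\notin\beta\OO\qquad\text{and}\qquad|\OO/\beta\OO|\leq C\,(1+\log_2\norm{\alpha}_\infty).$$
\end{lemma}

\begin{proof}
Fix a $\Z$-basis $b_1,\dots,b_n$ of $\OO$ and an integer $c\geq\sum_i\norm{b_i}_\infty$. Put $\ell=1+\log_2\norm{\alpha}_\infty\geq1$, and let $t$ be the least positive integer with $t^n>\ell$. Then $t\geq2$, so $t^n\leq2^n(t-1)^n\leq2^n\ell$.

Let $y_1,\dots,y_M$ be the $M=t^n$ elements $\sum_ia_ib_i$ with integers $0\leq a_i<t$, and set
$$\beta_{ij}=3ct+y_i-y_j.$$
For every embedding $\sigma$ we have $|\sigma(y_i-y_j)|\leq ct$, and therefore $2ct\leq|\sigma(\beta_{ij})|\leq4ct$. Hence $\beta_{ij}\neq0$ and $|\OO/\beta_{ij}\OO|\leq(4ct)^n\leq(8c)^n\ell$. It remains to show that some $\beta_{ij}$ does not divide $\alpha$.

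If they all do, then $\Delta=\det(\alpha/\beta_{ij})_{i,j}$ lies in $\OO$. Cauchy's identity with $x_i=3ct+y_i$ gives
$$\Delta=\left(\frac{\alpha}{3ct}\right)^M\prod_{i\neq j}\frac{y_i-y_j}{\beta_{ij}}\neq0.$$
Each of the $M(M-1)$ fractions in the product has absolute value at most $1/2$ in every embedding. Since $M>\ell$, we get $\norm{\Delta}_\infty\leq(2^{1-M}\norm{\alpha}_\infty)^M<1$. This is impossible for a non-zero element of $\OO$.
\end{proof}

\subsection{Maps to Heisenberg Groups}

For a commutative ring $R$, let $\omega(w,w')=\sum_{i=1}^k(w_iw'_{k+i}-w_{k+i}w'_i)$ be the standard alternating form on $R^{2k}$. The \emph{Heisenberg group} $\HH_k(R)$ is the set $R^{2k}\times R$ with the operation
$$(w,v)\cdot(w',v')=(w+w',\,v+v'+\omega(w,w')).$$
It has $|R|^{2k+1}$ elements, and every ring homomorphism $R\to R'$ induces a homomorphism $\HH_k(R)\to\HH_k(R')$.

\begin{lemma}\label{lem_heis}
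Let $k=k(G)$. There are a number field $\F$ with ring of integers $\OO$ and a basis $\lambda_1,\dots,\lambda_h$ of the dual of $\g^\F$ such that each $\lambda_j$, restricted to $G/T$, is the last coordinate of a homomorphism $\rho_j:G/T\to\HH_k(\OO)$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_h$ be a basis of $\g$. The conditions $\rank\lambda_j\leq2k$ for all $j$ and $z\cdot\det(\lambda_j(x_i))_{i,j}=1$ form a system of polynomial equations over $\Q$ in $z$ and the $\lambda_j(x_i)$. It has a complex solution by the definition of $k$, and hence a solution in a number field $\F$.

Let $\lambda$ be one of the resulting $\lambda_j$. Modulo its radical, the form $\frac12\lambda([\cdot,\cdot])$ is symplectic on a space of dimension at most $2k$. Choosing a symplectic basis gives a linear map $\pi:\g^\F\to\F^{2k}$ that vanishes on the radical and satisfies
$$\tfrac12\lambda([x,y])=\omega(\pi(x),\pi(y)).$$
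Brackets are central, so they lie in the radical. Thus $\rho=(\pi,\lambda)$ satisfies
$$\rho(x\ast y)=\bigl(\pi(x)+\pi(y),\,\lambda(x)+\lambda(y)+\tfrac12\lambda([x,y])\bigr)=\rho(x)\cdot\rho(y).$$
The same holds if we replace $(\pi,\lambda)$ by $(N\pi,N^2\lambda)$ for a positive integer $N$. For a suitable $N$, the finitely many generators of $G/T$ are sent into the subgroup $\HH_k(\OO)$ of $\HH_k(\F)$, and then so is all of $G/T$.
\end{proof}

\subsection{Conclusion of the Proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Take $\OO$, $\lambda_j$ and $\rho_j$ from Lemma \ref{lem_heis}. The function $D_G$ is bounded on the finite set $T\setminus\{e\}$, so consider $g\in G\setminus T$ with $\norm{g}_S\leq r$. Its image $x\in\g$ is non-zero, and hence $\alpha=\lambda_j(x)$ is a non-zero element of $\OO$ for some $j$.

There are $l\leq r$ elements $s_1,\dots,s_l$ in the image of $S\cup S^{-1}$ with
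$$x=s_1\ast\dots\ast s_l=\sum_as_a+\sum_{a<b}\tfrac12[s_a,s_b].$$
The right-hand side has at most $r^2$ terms, all taken from a fixed finite subset of $\g$. Therefore $\norm{\alpha}_\infty\leq C'r^2$, with $C'$ independent of $g$ and $r$.

Let $\beta$ be given by Lemma \ref{lem_ring}. Under the composition
$$G\longrightarrow G/T\xrightarrow{\ \rho_j\ }\HH_k(\OO)\longrightarrow\HH_k(\OO/\beta\OO),$$
the image of $g$ has last coordinate $\alpha+\beta\OO\neq0$. We conclude that
\[D_G(g)\leq|\OO/\beta\OO|^{2k+1}\leq\bigl(C+C\log_2(C'r^2)\bigr)^{2k+1}.\qedhere\]
\end{proof}

\begin{ex}
For the group of Example \ref{ex_heis}, the bound $\log^3$ is obtained in \cite{DM} from the density of the primes modulo which $-1$ is a square. In the argument above, one simply reduces modulo a Gaussian integer $\beta$ in a square of side about $\sqrt{\log r}$, without knowing how $\beta$ factors.
\end{ex}

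\section{Lower Bound}\label{sec_lower}

As in \cite{DM}, we find a rational vector on which all functionals of small rank vanish, and we test its highly divisible powers. Quotients whose exponent is a proper prime power are handled in \cite{DMV} by the Ax--Kochen principle. We follow that idea, but need only the standard ultraproduct argument behind the principle.

Since $G$ is residually finite, it has a torsion-free subgroup of finite index, and this subgroup has the same Lie algebra. We may therefore assume that $G$ is torsion-free, so that $G\subset\g$. Write $k=k(G)$.

\begin{lemma}\label{lem_vector}
If $k\geq1$, there is a non-trivial $v\in[G,G]$ such that $\lambda(v)=0$ for every field $\F$ of characteristic zero and every $\lambda:\g\to\F$ of rank less than $2k$.
\end{lemma}

\begin{proof}
Let $W\subset\g^\C$ be the common kernel of the complex functionals of rank less than $2k$. It is non-zero by the minimality of $k$. It lies in $[\g^\C,\g^\C]$, because functionals vanishing on all brackets have rank $0$.

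Let the field automorphisms of $\C$ act on coordinates in a basis of $\g$. They preserve ranks, so they preserve $W$ and fix its unique basis in reduced row echelon form. This basis is therefore rational. As $[G,G]$ is an additive subgroup spanning $[\g,\g]$, we find a non-zero $v\in W\cap[G,G]$.

The equations $\rank\lambda<2k$ and $\lambda(v)=1$ have no complex solution. By the Nullstellensatz, they have no solution in $\F$ either.
\end{proof}

We use Cohen's theorem in the following form \cite[Theorem 28.3]{Mat}: an Artinian local ring containing $\Q$ has a subfield that maps isomorphically onto its residue field.

\begin{lemma}\label{lem_pgroups}
There is a non-trivial $v\in G$ such that, for all but finitely many primes $p$, every homomorphism from $G$ to a group of order dividing $p^{2k}$ kills $v$.
\end{lemma}

\begin{proof}
For $k=0$ any non-trivial $v$ will do. Otherwise take $v$ from Lemma \ref{lem_vector}. Suppose that for infinitely many $p$ there is a surjection $\phi_p:G\to Q_p$ with $|Q_p|$ dividing $p^{2k}$ and $\phi_p(v)\neq e$. The groups $B_p=[Q_p,Q_p]$ and $A_p=Q_p/B_p$ are modules over $R_p=\Z/p^{2k}\Z$, and the commutator gives a bilinear map $A_p\times A_p\to B_p$. Since $\phi_p(v)\in B_p$, we have $|A_p|\leq p^{2k-1}$.

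Take ultraproducts along a non-principal ultrafilter on these primes. We obtain a ring $R$, two $R$-modules $A$ and $B$, and an $R$-bilinear map $\gamma:A\times A\to B$. The ring $R$ is local, and its maximal ideal $\mathfrak m$ is generated by the nilpotent element $(p)_p$. Every non-zero integer is a unit in $R$. By Cohen's theorem, $R$ has a subfield $\F$ mapping isomorphically onto $R/\mathfrak m$. Each $A_p$ has a filtration with $2k-1$ factors that are zero or $R_p/pR_p$. Hence $A$ has one with $2k-1$ factors that are zero or $R/\mathfrak m$, and $\dim_\F A<2k$.

The $\phi_p$ induce homomorphisms $G\to A$, $x\mapsto\bar x$, and $\phi:[G,G]\to B$, with $\phi([x,y])=\gamma(\bar x,\bar y)$ and $\phi(v)\neq0$. Choose an $\F$-linear map $\mu:B\to\F$ with $\mu(\phi(v))\neq0$, and extend the additive map $\mu\circ\phi$ to a $\Q$-linear map $\lambda:\g\to\F$. For a basis $x_1,\dots,x_h$ of $\g$ contained in $G$, we have
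$$\lambda([x_i,x_j])=\mu(\gamma(\bar x_i,\bar x_j)).$$
This is a Gram matrix for the $\F$-bilinear form $\mu\circ\gamma$ on $A$, so $\rank\lambda\leq\dim_\F A<2k$. As $\lambda(v)\neq0$, this contradicts Lemma \ref{lem_vector}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Take $v$ from Lemma \ref{lem_pgroups} and a positive integer $\kappa$ larger than all the exceptional primes. Put $L=\lcm(1,\dots,\kappa)$ and $g=v^{L^{4k+2}}\neq e$. Let $Q$ be a smallest quotient of $G$ in which $g$ survives. Being nilpotent, $Q$ is the product of its Sylow subgroups, so by minimality it is a $p$-group for some prime $p$.

If $p>\kappa$, then $|Q|\geq p^{2k+1}>\kappa^{2k+1}$ by Lemma \ref{lem_pgroups}. If $p\leq\kappa$, let $q$ be the largest power of $p$ with $q\leq\kappa$. Then $q$ divides $L$ and $q^2\geq pq>\kappa$. Since $|Q|$ does not divide $L^{4k+2}$, we get $|Q|>q^{4k+2}>\kappa^{2k+1}$.

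In both cases $D_G(g)>\kappa^{2k+1}$. The elementary estimate $L<3^\kappa$ of \cite{Han} gives $\norm{g}_S\leq3^{(4k+2)\kappa}\norm{v}_S$. For large $r$, taking the largest $\kappa$ for which this bound is at most $r$ shows that $\log^{2k+1}\preceq\RF_G$.
\end{proof}

\end{document}
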